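# Probing light axion-like particles via evaporated primordial black holes with X-ray and Faraday rotation observations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Primordial black holes (PBHs) emit light axion-like particles (ALPs), which can convert into photons in magnetic fields. For PBHs that survive until today, the proposed AMEGO telescope has been forecast to reach $g_{a\gamma\gamma}\sim10^{-13}\ \mathrm{GeV}^{-1}$. We show that existing data go below this value if PBHs instead reheated the Universe before nucleosynthesis. We derive a sharp lower bound on the X-ray brightness of a hot Faraday-rotating plasma in an ALP background. The bound contains neither the magnetic field strength nor the true gas density. Under stated assumptions on the intracluster turbulence, published measurements of cluster outskirts give $g_{a\gamma\gamma}<(5\text{–}6)\times10^{-14}\ \mathrm{GeV}^{-1}$ at 95% C.L. for PBH masses of $10^7$–$10^8$ g and $m_a\le5\times10^{-13}$ eV. The cool-core subsample, which has a lower Faraday scatter, gives $(8\text{–}9)\times10^{-14}\ \mathrm{GeV}^{-1}$. We also bound the initial PBH abundance, and show that the relic ALP flux can exceed the extragalactic flux of the surviving-PBH benchmark throughout the AMEGO band.

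## I. Introduction

A light ALP couples to photons through

$$-\frac14 g_{a\gamma\gamma}\,aF^{\mu\nu}\tilde F_{\mu\nu},\tag{1}$$

and therefore oscillates into photons in a magnetic field [1]. X-ray observations require $g_{a\gamma\gamma}\lesssim6\times10^{-13}\ \mathrm{GeV}^{-1}$ for very small ALP masses [2,3]. Hawking evaporation [4] gives access to smaller couplings, because its ALP yield is independent of $g_{a\gamma\gamma}$.

Li and Zhang [5] studied the conversion of ALPs from PBHs that are evaporating today. For $M_{\rm PBH}=3\times10^{16}$ g, at the largest abundance allowed by extragalactic gamma-rays, they forecast an AMEGO reach of $g_{a\gamma\gamma}\sim10^{-13}\ \mathrm{GeV}^{-1}$ for $m_a<10^{-10}$ eV. Ref. [6] applied the same channel to memory-burdened PBHs. This approach needs a future telescope and an assumed magnetic field. Its ALP flux is also limited by the photons that the same PBHs emit.

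PBHs that evaporate before nucleosynthesis avoid the last restriction. Their photons thermalize, while their ALPs survive as dark radiation [7–9]. Schiavone et al. [8] computed this relic spectrum and studied its conversion. Their conversion limits apply to the product of $g_{a\gamma\gamma}$ and a primordial magnetic field. They are much stronger than ours if that field is near a nanogauss, but no primordial field has been established.

Conversion of a cosmic ALP background in clusters was proposed by Conlon and Marsh [10]. It has been compared with the soft X-ray excess using explicit field models, both in cluster centers [8,11] and in the outskirts of Coma [12]. Conversion in filaments with assumed fields was studied in Ref. [13]. Marsh et al. [14] pointed out that rotation measure (RM) statistics determine the conversion statistics, building on the RM formalism of Ref. [15].

In this work we eliminate both the field strength and the gas density from the problem. A measured RM scatter requires either dense gas, which emits bremsstrahlung, or a strong field, which converts ALPs. The total X-ray brightness therefore has a minimum, much as the energy of a synchrotron source does [16]. This inequality and the limits that follow from it are our new results. Like the forecast of Ref. [5], our coupling limits are conditional on the assumed PBH population. All numbers are evaluated by hand from the formulas below and published summary measurements.

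In Sec. II we compare the ALP fluxes of surviving and evaporated PBHs. Sec. III derives the minimal brightness, and Sec. IV gives the limits and their systematic uncertainties. We conclude in Sec. V.

## II. PBH evaporation in the late and early Universe

A spinless PBH of mass $M$ has temperature $T_{\rm PBH}=1/(8\pi GM)$. Each light particle state carries away a power $\alpha_s/(GM)^2$, where [17,18]

$$\alpha_0=7.44\times10^{-5},\qquad\alpha_{1/2}=4.09\times10^{-5},\qquad\alpha_1=1.68\times10^{-5}.\tag{2}$$

For the ALP spectral shape we use the geometrical-optics rate

$$\frac{d^2N}{dE\,dt}=\frac{27}{128\pi^3}\frac{x^2}{e^x-1},\qquad x=\frac{E}{T_{\rm PBH}}.\tag{3}$$

It reproduces the exact scalar number rate to 2% [8] and the power to 6%.

### A. Surviving PBHs

By Eq. (2), the ALP power is $\alpha_0/(2\alpha_1)=2.2$ times the primary photon power. In a transparent Universe the total intensities have the same ratio, for any mass function and spatial distribution. Even complete conversion can thus raise the total photon intensity by at most a factor of 3.2.

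The extragalactic ALP flux per unit energy and solid angle is [5]

$$\phi_{\rm surv}(E)=\frac{f_{\rm PBH}\rho_{\rm DM}}{4\pi M}\int\frac{dz}{H(z)}\left.\frac{d^2N}{dE\,dt}\right|_{E(1+z)}.\tag{4}$$

We use $x^5/(e^x-1)\le21.21$ and $\int dz\,H^{-1}(1+z)^{-3}=0.36/H_0$. We take $M=3\times10^{16}$ g, $\rho_{\rm DM}=2.35\times10^{-30}\ \mathrm{g\,cm^{-3}}$ and $f_{\rm PBH}=0.04$, the last extrapolated from the allowed values quoted in Ref. [5]. Then at every energy

$$E^3\phi_{\rm surv}\le0.012\ \mathrm{MeV^2\,cm^{-2}\,s^{-1}\,sr^{-1}}.\tag{5}$$

Ref. [5] multiplies all of Eq. (4) by the probability $P_c$ for an ALP leaving the center of a massive cluster. This is optimistic, as a rough estimate shows. Their cluster has $B^2\propto(1+r/100\,\mathrm{kpc})^{-1}$ out to 1 Mpc, so its effective area is $A=\int B^2dV/\int B^2dr=2.2\ \mathrm{Mpc}^2$. The mean probability is at most about $(f_{\rm cl}+n_{\rm cl}AD)P_c$, where $f_{\rm cl}$ is the dark matter fraction inside such clusters and $D\sim4$ Gpc is the path length. For $n_{\rm cl}=10^{-6}$–$10^{-5}\ \mathrm{Mpc}^{-3}$ and $f_{\rm cl}=0.015$–$0.075$, the prefactor is 0.024–0.16. This weakens the coupling reach of the cluster term by a factor of 2.5–6. We nevertheless compare our results with the uncorrected forecast.

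### B. PBHs that evaporate before nucleosynthesis

Now let PBHs of initial mass $M$ dominate the Universe before they evaporate. Our treatment follows Refs. [7,8]. The Standard Model has 4 scalar, 90 fermion and 24 vector states, so $\alpha_{\rm SM}=4.38\times10^{-3}$. Including the ALP, $\alpha=4.46\times10^{-3}$, and the lifetime is

$$\tau=\frac{G^2M^3}{3\alpha}=3.9\times10^{-4}\,M_8^3\ \mathrm{s},\qquad M_8=\frac{M}{10^8\ \mathrm g}.\tag{6}$$

Define $y=M(t)/M=(1-t/\tau)^{1/3}$. We take the scale factor proportional to $t^{2/3}$, which is accurate to about 3% [8]. A particle emitted at $y$ is then redshifted by $w=(1-y^3)^{2/3}$ before evaporation ends. The radiation density at that time is $\mathcal N/(6\pi G\tau^2)$, where

$$\mathcal N=\int_0^1w\,dy=\tfrac13\Gamma(\tfrac13)\Gamma(\tfrac53)=0.806.\tag{7}$$

The reheating temperature is therefore $T_*=44\ \mathrm{MeV}\,M_8^{-3/2}(14/g_*)^{1/4}$. Here $g_*$ counts both energy and entropy degrees of freedom [19]. For $M\le3\times10^8$ g we have $T_*\ge9$ MeV, above the roughly 5 MeV required by cosmological data [20].

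ALPs carry $\alpha_0/\alpha_{\rm SM}=0.0170$ times the plasma energy, and they stream freely at the couplings of interest. Entropy conservation gives their total present intensity and the redshifted initial Hawking temperature:

$$I_a=0.0170\,\frac{g_*}{2}\left(\frac{3.91}{g_*}\right)^{4/3}I_{\rm CMB}=2.16\times10^{-5}\left(\frac{14}{g_*}\right)^{1/3}\mathrm{erg\,cm^{-2}\,s^{-1}\,sr^{-1}},\tag{8}$$

$$T_a=T_{\rm PBH}\frac{T_{\rm CMB}}{T_*}\left(\frac{3.91}{g_*}\right)^{1/3}=0.366\ \mathrm{keV}\ M_8^{1/2}\left(\frac{14}{g_*}\right)^{1/12}.\tag{9}$$

Eq. (8) corresponds to $\Delta N_{\rm eff}=0.049$–$0.105$, in agreement with Ref. [9]. The normalization of Ref. [8] is 16% lower, which would weaken our coupling limits by 9%.

Summing Eq. (3) over the evaporation history gives the intensity per logarithmic energy interval,

$$\mathcal I_a(E)=I_a\,F(E/T_a),\qquad F(u)=\frac{15}{\pi^4\mathcal N}\int_0^1dy\;w\,\frac{x^4}{e^x-1}\bigg|_{x=uy/w}.\tag{10}$$

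Table I lists $\mathcal I_a$ at 0.92 keV, the center of the X-ray band used below. For example, at $u=3.67$ the integrand at $y=0.05,0.15,\ldots,0.95$ equals 0.01, 0.13, 0.48, 1.08, 1.87, 2.73, 3.38, 3.32, 1.77 and 0.02. The midpoint rule gives $F=0.28$.

**Table I.** Relic ALP spectrum at $E=0.92$ keV. The last column is in units of $10^{-6}\ \mathrm{erg\,cm^{-2}\,s^{-1}\,sr^{-1}}$.

| $M$ [g] | $g_*$ | $T_a$ [keV] | $u$ | $F(u)$ | $\mathcal I_a$ |
|---|---|---|---|---|---|
| $10^6$ | 90 | 0.031 | 29 | 0.16 | 1.8 |
| $10^7$ | 70 | 0.101 | 9.1 | 0.35 | 4.4 |
| $5\times10^7$ | 20 | 0.251 | 3.67 | 0.28 | 5.4 |
| $10^8$ | 14 | 0.366 | 2.51 | 0.20 | 4.3 |
| $3\times10^8$ | 10.75 | 0.648 | 1.42 | 0.10 | 2.3 |

These intensities are 100–300 times that of the cosmic X-ray background, $\mathcal I_\gamma\simeq1.7\times10^{-8}\ \mathrm{erg\,cm^{-2}\,s^{-1}\,sr^{-1}}$. Surviving PBHs cannot provide such a contrast.

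The relic spectrum also reaches the gamma-ray band. For $u\gg1$ only small $y$ contributes to Eq. (10), so $F\to360\zeta(5)/(\pi^4\mathcal Nu)=4.75/u$. For $M=3\times10^8$ g, the flux $\phi_{\rm relic}=\mathcal I_a/E^2$ in the AMEGO band is

$$E^3\phi_{\rm relic}=0.045\ \mathrm{MeV^2\,cm^{-2}\,s^{-1}\,sr^{-1}}.\tag{11}$$

This exceeds Eq. (5) by a factor of at least 3.7 at every energy in the band.

Consider any search for conversion of the isotropic flux in a target whose background is fixed from off-source data. In weak mixing, the Fisher information for $g_{a\gamma\gamma}^2$ is an integral of $\phi^2$ with a non-negative weight. Replacing $\phi_{\rm surv}$ by $\phi_{\rm relic}$ therefore improves the coupling reach by at least $\sqrt{3.7}=1.9$, for every ALP mass and field model. The off-source measurement is needed because the slope of Eq. (11) is close to that of the extragalactic gamma-ray background.

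## III. X-ray signals from relic ALPs in a magnetized plasma

We make three assumptions about the intracluster medium.

1. The magnetic field is a divergence-free random field with zero mean, statistically homogeneous and isotropic on scales well below the cluster radius. It need not be Gaussian. Its strength and spectrum may vary in any way on larger scales.
2. The electron density $n_e$ varies slowly over a magnetic correlation length.
3. The RM scatter attributed to the cluster arises in the diffuse X-ray emitting gas.

As in Refs. [14,15], we work to leading order in the ratio of the correlation length to the scale height. Quantities in this section refer to the cluster rest frame.

### A. Oscillation and Faraday rotation in the same field

Outside the cluster, the intensity matrix of two photon polarizations and the ALP is

$$\mathrm{diag}\left(\tfrac12\mathcal I_\gamma,\tfrac12\mathcal I_\gamma,\mathcal I_a\right)=\tfrac12\mathcal I_\gamma\,\mathbb 1+\left(\mathcal I_a-\tfrac12\mathcal I_\gamma\right)|a\rangle\langle a|.\tag{12}$$

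The outskirts are optically thin, so propagation is unitary and leaves the first term unchanged. Mixing therefore adds $P_{a\to\gamma}(\mathcal I_a-\mathcal I_\gamma/2)$ to the photon intensity. For Table I the subtracted term is below 0.5%, and we drop it.

For a ray along the third axis, the lowest-order conversion probability is [1,14]

$$P_{a\to\gamma}=\frac{g_{a\gamma\gamma}^2}{4}\sum_{i=1,2}\left|\int d\ell\,B_i(\ell)\,e^{i\int^\ell q\,d\ell'}\right|^2,\qquad q=\frac{m_a^2-\omega_{\rm pl}^2}{2E},\tag{13}$$

where $\omega_{\rm pl}=3.71\times10^{-11}\ \mathrm{eV}\,(n_e/\mathrm{cm^{-3}})^{1/2}$. Interference with independent fields outside the cluster averages to zero. The rotation measure along the same ray is

$$\mathrm{RM}=K\int d\ell\,n_eB_3,\qquad K=812\ \mathrm{rad\,m^{-2}\,cm^{3}\,\mu G^{-1}\,kpc^{-1}}.\tag{14}$$

By assumption 1, the symmetric part of the local magnetic correlator has the form

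$$C_{ij}(\mathbf s)=\int\frac{d^3k}{(2\pi)^3}\,e^{i\mathbf k\cdot\mathbf s}\left(\delta_{ij}-\frac{k_ik_j}{k^2}\right)W(k),\qquad W\ge0.\tag{15}$$

A helical part is antisymmetric in $i,j$ and contributes to neither observable. Fourier transformation along the ray sets $k_3=q$. Using $d^2k_\perp=2\pi k\,dk$, we find

$$\xi\equiv\int ds\,C_{33}=\frac1{2\pi}\int_0^\infty dk\,kW(k),\tag{16}$$

$$\int ds\,e^{-iqs}(C_{11}+C_{22})=\frac1{2\pi}\int_{|q|}^\infty dk\,kW(k)\left(1+\frac{q^2}{k^2}\right)\equiv\eta(q)\,\xi.\tag{17}$$

We now average Eq. (13) and the square of Eq. (14) over field realizations. By assumption 2, $n_e$ and $q$ are constant across a correlation length, so

$$\frac{d\bar P_{a\to\gamma}}{d\ell}=\frac{g_{a\gamma\gamma}^2}{4}\,\eta\,\xi,\qquad\frac{d\sigma_{\rm RM}^2}{d\ell}=K^2n_e^2\,\xi.\tag{18}$$

The same quantity $\xi$ controls both effects.

Suppose the field has no power at wavelengths above $\lambda_0=2\pi/k_0$. Comparing Eqs. (16) and (17) gives, for any spectrum,

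$$\eta(q)\ge1\qquad\text{if }|q|\le k_0.\tag{19}$$

For larger $|q|$ the spectrum matters. A Kolmogorov spectrum, $W\propto k^{-11/3}$ for $k>k_0$, gives

$$\eta(q)=\frac{16}{11}\left(\frac{k_0}{|q|}\right)^{5/3}\qquad\text{if }|q|>k_0.\tag{20}$$

### B. Minimal X-ray brightness of a Faraday screen

Let $\langle\cdots\rangle$ denote the average over a stack of clusters at fixed scaled radius. Thermal emission adds an intensity $\Lambda n_e^2$ per unit path length, where $\Lambda$ depends only weakly on temperature in the soft band. X-ray observers deproject the excess surface brightness and attribute all of it to thermal emission. This yields an apparent density $n_X(r)$, which in the presence of ALPs satisfies

$$\Lambda n_X^2=\Lambda\langle n_e^2\rangle+\frac{g_{a\gamma\gamma}^2}{4}\,\mathcal I_a\langle\eta\xi\rangle.\tag{21}$$

Let $\eta\ge\eta_0$ in the region considered, and let $\chi$ be a constant such that

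$$\langle n_e^2\xi\rangle\le\chi\,\langle n_e^2\rangle\langle\xi\rangle.\tag{22}$$

One has $\chi=1$ if the density and field amplitude are uncorrelated at fixed radius. This includes the usual models with a smooth spherical density profile, such as that of Ref. [5].

Let $\varphi(r)\in[0,1]$ be the unknown fraction of the emission due to ALPs. Eq. (21) gives

$$\langle n_e^2\rangle=(1-\varphi)\,n_X^2,\qquad\langle\xi\rangle\le\frac{4\varphi\,\Lambda n_X^2}{\eta_0\,g_{a\gamma\gamma}^2\,\mathcal I_a}.\tag{23}$$

We multiply these relations and use $4\varphi(1-\varphi)\le1$. Inserting the result into Eqs. (22) and (18), and integrating along a ray with impact parameter $b$, we obtain

$$\boxed{\;g_{a\gamma\gamma}^2\,\mathcal I_a\,\sigma_{\rm RM}^2(b)\;\le\;\frac{\chi}{\eta_0}\,K^2\Lambda\int d\ell\;n_X^4\!\left(\sqrt{b^2+\ell^2}\right)\;}\tag{24}$$

The field strength, the true gas density and their radial profiles have all dropped out. When Eq. (19) applies, so have the coherence length and the spectral shape. The inequality also holds for radio sources inside the cluster, since they sample only part of the ray.

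Eq. (24) is sharp. For $\chi=1$ and $\eta=\eta_0$, equality holds when $\varphi=1/2$ at every radius. No stronger bound follows from these two observables alone.

## IV. Limits on the ALP-photon coupling and the PBH abundance

**Faraday rotation.** Osinga et al. [21] stacked 124 massive Planck-selected clusters at $z<0.35$. Their Table 2 gives the rest-frame RM scatter after removing the Galactic foreground, measurement noise and extrinsic scatter. For $b>R_{500}$,

$$\sigma_{\rm RM}=28\pm5\ \mathrm{rad\,m^{-2}}\ \ (\text{all}),\qquad17\pm3\ \mathrm{rad\,m^{-2}}\ \ (\text{cool-core clusters}).\tag{25}$$

Background sources alone give $29\pm6$. Non-cool-core clusters give $17\pm7$, which is too uncertain to be competitive by itself. Treating the errors as Gaussian, the one-sided 95% lower limits from Eq. (25) are 19.8 and 12.1 $\mathrm{rad\,m^{-2}}$.

**X-ray brightness.** The X-COP project measured $n_X$ out to $2R_{500}$ in the 0.7–1.2 keV band for 12 massive Planck-selected clusters [22]. We assume that their scaled profile also describes the RM sample. It has $n_X\simeq(1.4\text{–}1.5)\times10^{-4}(H/H_0)^2\ \mathrm{cm^{-3}}$ at $R_{500}$, with a logarithmic slope near $-2.3$ that steepens outward. For a reference cluster at $z=0.15$ with $R_{500}=1250$ kpc, we adopt the upper envelope

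$$n_X(r)=n_{500}\left(\frac r{R_{500}}\right)^{-9/4},\qquad n_{500}=1.8\times10^{-4}\ \mathrm{cm^{-3}},\qquad r\ge R_{500}.\tag{26}$$

A broad ALP glow could be partly lost in the X-COP background subtraction. The eROSITA stack of Ref. [23], which extends to $10R_{500}$, checks this. Its apparent gas overdensity of 20–30 at $3R_{500}$ is about half of Eq. (26) or less.

We take the RM sight lines to be uniform in area over $R_{500}<b<2R_{500}$. The actual sample extends beyond $3R_{500}$, where the right side of Eq. (24) is negligible, but it is not exactly uniform. Table III includes the worst case. The integral along the ray gives $(32/35)\,n_{500}^4R_{500}(R_{500}/b)^8$, and the area average of $(R_{500}/b)^8$ is $7/64$. Hence

$$\overline{\int d\ell\,n_X^4}=\frac{n_{500}^4R_{500}}{10}=1.31\times10^{-13}\ \mathrm{cm^{-12}\,kpc}.\tag{27}$$

**Thermal emissivity.** The band is narrow, so we evaluate the spectra at its center, which is 1.06 keV in the rest frame. Bremsstrahlung with the Born Gaunt factor gives, in cgs units [24],

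$$\Lambda_{\rm ff}=\frac{6.8\times10^{-38}\,\nu}{4\pi\sqrt T}\,\frac{\sum_iZ_i^2n_i}{n_e}\,\frac{\sqrt3}{\pi}\,e^{-v}K_0(v),\qquad v=\frac{h\nu}{2k_BT}.\tag{28}$$

For $k_BT=4$ keV and $\sum_iZ_i^2n_i/n_e=1.15$, this equals $2.4\times10^{-25}\ \mathrm{erg\,cm^3\,s^{-1}\,sr^{-1}}$. We allow another 35% for metals, which weakens the limit, and use $\Lambda=3.3\times10^{-25}$ in the same units. Thus $\Lambda\times1\,\mathrm{kpc}=1.02\times10^{-3}\ \mathrm{erg\,cm^4\,s^{-1}\,sr^{-1}}$.

**Coherence.** For $n_e\le n_{500}$ we have $\omega_{\rm pl}\le5\times10^{-13}$ eV. If also $m_a\le5\times10^{-13}$ eV, then $|q|\le0.0243\ \mathrm{kpc^{-1}}$ throughout the band. Eq. (19) therefore allows $\eta_0=1$ whenever $\lambda_0\le250$ kpc. Our baseline assumes this, together with $\chi=1$. The largest scale fitted in Coma is 34 kpc [25], but the outer scale beyond $R_{500}$ is poorly measured, so we vary it below.

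### A. Limits on the ALP-photon coupling

Write $g_{a\gamma\gamma}=g_{13}\times10^{-13}\ \mathrm{GeV^{-1}}$, so that $g_{a\gamma\gamma}^2/4=2.33\times10^{-8}g_{13}^2\ \mu\mathrm{G^{-2}\,kpc^{-2}}$. From here on $\mathcal I_a$ denotes the present intensity at 0.92 keV, in cgs units. Its value at the cluster is larger by $(1+z)^4=1.75$. Eq. (24) becomes

$$g_{13}^2\left(\frac{\sigma_{\rm RM}}{\mathrm{rad\,m^{-2}}}\right)^2\le\frac\chi{\eta_0}\,\frac{812^2\,(1.02\times10^{-3})(1.31\times10^{-13})}{4\,(2.33\times10^{-8})(1.75)\,\mathcal I_a}=108\,\frac\chi{\eta_0}\,\frac{5\times10^{-6}}{\mathcal I_a}.\tag{29}$$

Our limit is therefore

$$g_{a\gamma\gamma}<5.25\times10^{-14}\ \mathrm{GeV^{-1}}\left(\frac{19.8\ \mathrm{rad\,m^{-2}}}{\sigma_{\rm RM}}\right)\left(\frac{5\times10^{-6}}{\mathcal I_a}\right)^{1/2}\left(\frac\chi{\eta_0}\right)^{1/2}.\tag{30}$$

It applies to any isotropic relic ALP background. The reference redshift matters little. At fixed $R_{500}$ and $\Lambda$ the limit scales as $(H/H_0)^4/(1+z)^2$, which varies by less than 15% over $0<z<0.35$.

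The data also justify the weak-mixing approximation. Eq. (26) corresponds to a brightness of $6\times10^{-8}\ \mathrm{erg\,cm^{-2}\,s^{-1}\,sr^{-1}}$ at $R_{500}$, which forces $\bar P_{a\to\gamma}\lesssim0.02$ for every entry of Table I. Strong mixing would make the outskirts far too bright.

**Table II.** Baseline 95% C.L. upper limits on $g_{a\gamma\gamma}$, in units of $10^{-14}\ \mathrm{GeV^{-1}}$, for PBH reheating and $m_a\le5\times10^{-13}$ eV.

| $M$ [g] | $10^6$ | $10^7$ | $5\times10^7$ | $10^8$ | $3\times10^8$ |
|---|---|---|---|---|---|
| Full RM sample | 8.8 | 5.6 | 5.1 | 5.7 | 7.7 |
| Cool-core subsample | 14 | 9.2 | 8.3 | 9.3 | 13 |

Table II shows the results. They do not depend on the initial PBH abundance, provided the PBHs came to dominate. The best full-sample limit is a factor of 2 below the AMEGO forecast [5], and a factor of 12 below the limits of Refs. [2,3], which assume no PBHs. For comparison, the Coma analysis of Ref. [11] requires $g_{a\gamma\gamma}\gtrsim1.4\times10^{-13}\sqrt{0.5/\Delta N_{\rm eff}}\ \mathrm{GeV^{-1}}$ to produce the soft excess. At $\Delta N_{\rm eff}=0.1$ this is $3\times10^{-13}\ \mathrm{GeV^{-1}}$.

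The confidence level covers only the statistical error of $\sigma_{\rm RM}$. Table III shows the effect of relaxing each baseline choice. For the clumping entry we take a lognormal density with $C=\langle n_e^2\rangle/\langle n_e\rangle^2$ and $\xi\propto n_e$, which gives $\chi=C^2$.

**Table III.** Variations of the full-sample limit at $M=5\times10^7$ g.

| Variation | Factor | Limit [$10^{-14}\ \mathrm{GeV^{-1}}$] |
|---|---|---|
| Baseline | 1 | 5.1 |
| Correlated clumping, $C=1.3$ | 1.3 | 6.6 |
| Only half of the RM variance from diffuse gas | 1.41 | 7.1 |
| Anisotropy that halves the transverse power | 1.41 | 7.1 |
| Kolmogorov spectrum, $\lambda_0=500$ kpc | 1.44 | 7.3 |
| Kolmogorov spectrum, $\lambda_0=1$ Mpc | 2.6 | 13 |
| All sight lines at $b=R_{500}$ | 3.0 | 15 |

These factors multiply, so an unfavorable combination would move the limit above $10^{-13}\ \mathrm{GeV^{-1}}$. Assumption 3 is the one most in need of testing. Simulations show that galaxies produce long RM tails in cluster outskirts [26], and the difference between the two values in Eq. (25) may reflect such outliers. This is why we quote both samples.

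For heavier ALPs the limit depends on the magnetic spectrum. With $M=5\times10^7$ g, $\lambda_0=250$ kpc and $m_a\gtrsim6\times10^{-13}$ eV, Eq. (20) gives

$$g_{a\gamma\gamma}<1.3\times10^{-13}\left(\frac{m_a}{10^{-12}\ \mathrm{eV}}\right)^{5/3}\mathrm{GeV^{-1}}.\tag{31}$$

This stays below the limits of Refs. [2,3] up to $m_a\simeq2.5\times10^{-12}$ eV. Our limit from existing data thus covers a narrower mass range than the forecast of Ref. [5]. At larger masses, our improvement is the increase in flux given by Eq. (11).

### B. Limits on the PBH abundance

At fixed coupling, Eq. (30) also bounds PBHs that never dominate. Let $\beta$ be their energy fraction at the formation time $t_f=GM/0.2$. Let $\Omega_*=Mn_{\rm PBH}/\rho_{\rm rad}\ll1$ be evaluated at $t=\tau$, with $M$ the initial mass. For $M=10^8$ g, entropy conservation gives

$$\Omega_*=\beta\,\frac{T_f}{T_*}=\beta\left(\frac{14}{106.75}\right)^{1/4}\left(\frac\tau{t_f}\right)^{1/2}=1.07\times10^{13}\,\beta.\tag{32}$$

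We repeat Sec. II B with $w=(1-y^3)^{1/2}$ and $\rho_{\rm rad}=3/(32\pi G\tau^2)$. This gives $T_a=0.40$ keV and

$$\mathcal I_a=\Omega_*\,\frac{\alpha_0}{\alpha}\,\frac{g_*}{2}\left(\frac{3.91}{g_*}\right)^{4/3}I_{\rm CMB}\,\frac{15}{\pi^4}\int_0^1dy\,\frac{w\,x^4}{e^x-1}=3.4\times10^{-6}\,\Omega_*,\tag{33}$$

where the integral equals 1.04 at $u=2.31$.

For $g_{a\gamma\gamma}=3\times10^{-13}\ \mathrm{GeV^{-1}}$, the baseline of Eq. (30) requires $\mathcal I_a<1.53\times10^{-7}$, or $\beta<4.2\times10^{-15}$. At this lower intensity, the photon term in Eq. (12) and higher orders in the mixing give corrections that we estimate at 15% in total. We therefore quote

$$\beta\lesssim5\times10^{-15}\qquad(M=10^8\ \mathrm g,\ \ m_a\le5\times10^{-13}\ \mathrm{eV}).\tag{34}$$

This coupling is smaller than the $5\times10^{-13}\ \mathrm{GeV^{-1}}$ assumed for the abundance forecast of Ref. [5]. The bound from induced gravitational waves, $\beta<1.1\times10^{-6}(M/10^4\ \mathrm g)^{-17/24}$ [27], is $1.6\times10^{-9}$ at this mass. If such an ALP exists, Eq. (34) is stronger by more than five orders of magnitude.

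## V. Conclusion

We have studied the conversion of ALPs emitted by PBHs that evaporated before nucleosynthesis. The accompanying photons thermalized, so the relic ALP intensity can exceed the X-ray background by more than two orders of magnitude. Our results are as follows.

- A hot Faraday screen in an ALP background obeys the sharp inequality (24). It requires no model for the magnetic field strength, the true gas density or their radial profiles.
- For PBH reheating with $M=10^7$–$10^8$ g and $m_a\le5\times10^{-13}$ eV, existing cluster data give $g_{a\gamma\gamma}<(5\text{–}6)\times10^{-14}\ \mathrm{GeV^{-1}}$. The cool-core subsample gives $(8\text{–}9)\times10^{-14}\ \mathrm{GeV^{-1}}$. Both baseline limits lie below the AMEGO forecast for surviving PBHs, subject to the systematic uncertainties in Table III.
- For $M=3\times10^8$ g, the relic flux exceeds the extragalactic flux of the surviving-PBH benchmark by a factor of at least 3.7 across the AMEGO band. This improves the coupling reach of an on/off search for that flux by a factor of at least 1.9 at every ALP mass.
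- For $g_{a\gamma\gamma}=3\times10^{-13}\ \mathrm{GeV^{-1}}$ and $m_a\le5\times10^{-13}$ eV, the initial abundance of $10^8$ g PBHs is limited to $\beta\lesssim5\times10^{-15}$.
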